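# A first-passage proof of the speed of on/off branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Hammer, Jacobi and Nie proved that the rightmost particle of on/off branching Brownian motion has almost sure speed $\lambda^*$, the critical wave speed of the F-KPP equation with dormancy. We give a short self-contained proof, for both of their models at once and for every offspring law with finite mean. Since only one type moves, the mean number of first arrivals at the line $x+\lambda t$ is multiplicative in $x$. If it is finite, it is an exponential whose exponent solves the characteristic equation. For $0<\lambda<\lambda^*$ that equation has no real root. So the mean is infinite, and the first arrivals contain a supercritical Galton–Watson process. We also give short proofs of the travelling-wave results of that paper, each under the optimal moment condition.

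## 1. Introduction

### The model and the results

Fix $c,c',\kappa>0$ and a probability distribution $(p_k)_{k\ge1}$ with
$$s:=\kappa\sum_k kp_k<\infty .$$
Particles on $\mathbb R$ are active (type $\mathsf a$) or dormant (type $\mathsf d$), and evolve independently. An active particle becomes dormant at rate $c$, and splits into $k+1$ active particles at rate $\kappa p_k$. A dormant particle becomes active at rate $c'$.

One type is *mobile* and performs standard Brownian motion, while the other stands still. The mobile type is $\mathsf a$ in variant I of [1] (the seed bank model) and $\mathsf d$ in variant II (the spore model). Put $D_i=1$ if type $i$ is mobile and $D_i=0$ otherwise.

Under $\mathbb P_i$ we start with one particle of type $i$ at the origin. Since $s<\infty$, the population is finite at all times. Let $R_t$ be the position of the rightmost particle.

For $\theta\in\mathbb R$ let $\Lambda(\theta)$ be the larger eigenvalue of
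$$M_\theta=\begin{pmatrix}\frac12D_{\mathsf a}\theta^2+s-c& c\\ c'&\frac12D_{\mathsf d}\theta^2-c'\end{pmatrix}.$$
The off-diagonal entries are positive. Hence $\Lambda(\theta)$ has positive left and right eigenvectors, and the other eigenvalue has no positive eigenvector.

Replacing both off-diagonal entries by $\sqrt{cc'}$ does not change the eigenvalues. By Rayleigh's formula, $\Lambda$ is therefore convex and even, and is at least as large as each diagonal entry. As $\det M_0=-sc'<0$, we have $\Lambda\ge\Lambda(0)>0$. So
$$\lambda^*:=\min_{\theta>0}\frac{\Lambda(\theta)}{\theta}$$
exists and is positive. Let $\theta^*$ be the smallest minimizer. In the notation of [1], $\mu=-\theta$, $\lambda_\mu=\Lambda(\theta)/\theta$ and $\mu^*=-\theta^*$.

The main theorem of [1] is the following.

**Theorem 1.** *In both variants and for both initial types, $R_t/t\to\lambda^*$ almost surely.*

The other main results of [1] concern the F-KPP equation with dormancy,
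$$
\begin{aligned}
\partial_tu_{\mathsf a}&=\tfrac12D_{\mathsf a}\,\partial_x^2u_{\mathsf a}+c\,(u_{\mathsf d}-u_{\mathsf a})+\kappa\sum_kp_k\,(u_{\mathsf a}^{k+1}-u_{\mathsf a}),\\
\partial_tu_{\mathsf d}&=\tfrac12D_{\mathsf d}\,\partial_x^2u_{\mathsf d}+c'(u_{\mathsf a}-u_{\mathsf d}).
\end{aligned}\tag{1}
$$
Solutions take values in $[0,1]^2$ and are understood in the mild sense, which includes classical solutions. A *wave of speed $\lambda$* is a function $f:\mathbb R\to[0,1]^2$ with $f(-\infty)=(0,0)$ and $f(+\infty)=(1,1)$ such that $f(x-\lambda t)$ solves (1). Inequalities, limits and operations on pairs are coordinatewise.

**Theorem 2.** *In both variants:*

*(a) If both components of $u(0,\cdot)$ equal $\mathbf 1_{[0,\infty)}$, then for each $x$, $u(t,x+\lambda t)$ tends to $1$ if $\lambda>\lambda^*$ and to $0$ if $\lambda<\lambda^*$.*

*(b) There is no wave of speed $\lambda<\lambda^*$.*

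*(c) For every $\lambda\ge\lambda^*$ there is a strictly increasing wave of speed $\lambda$, and it is a classical solution.*

**Theorem 3.** *In either variant, let $0<\theta<\theta^*$ and $\lambda=\Lambda(\theta)/\theta$. Let $h(x)=ve^{-\theta x}$, where $M_\theta v=\Lambda(\theta)v$ and $v_{\mathsf a}=1$. There is a function $f$ such that every solution of (1) with $1-u(0,x)\sim h(x)$ as $x\to\infty$ satisfies*
$$\lim_{t\to\infty}u(t,x+\lambda t)=f(x)\qquad\text{for all }x.$$
*If $\sum_k p_k\,k\log k<\infty$, then $f$ is a strictly increasing classical wave of speed $\lambda$, and $1-f(x)\sim h(x)$ as $x\to\infty$. Otherwise $f\equiv1$.*

Theorems 1–3 cover the five theorems and the tail asymptotics in [1, Section 1.4]. There the tail asymptotics and the convergence to a wave are stated for all finite-mean offspring laws. Theorem 3 shows that these two statements hold exactly when $\sum p_k\,k\log k<\infty$.

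### Previous proofs

* **Additive martingales.** The proof in [1] follows Champneys et al. [3]. It shows $L^p$ convergence of the additive martingale for $\theta<\theta^*$, positivity of its limit, and vanishing of the limit for $\theta>\theta^*$. It then changes measure and estimates two $\theta$-derivatives of the martingale. It is written out for variant I and, as noted in [2], tacitly uses $\sum k^2p_k<\infty$.

* **Spines.** Liang, Ren, Shi and Yang [2] develop a spine decomposition for general branching Markov additive processes. They show that $\sum p_k\,k\log k<\infty$ is the exact condition for $L^1$ convergence of the additive martingale when $\theta<\theta^*$. Under this condition they deduce Theorem 1 and the existence of waves for $\lambda>\lambda^*$. They construct the critical wave when $\sum p_k\,k\log^2k<\infty$. They also prove uniqueness of waves, which we do not discuss.

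* **Large deviations.** The general theory of Hammersley, Kingman and Biggins [4–7] gives speeds without a $k\log k$ condition. Its usual proof of the lower bound applies a Cramér-type lower estimate to expected particle counts, and then embeds a Galton–Watson process.

* **Analytic methods.** Spreading speeds and waves for partially degenerate cooperative systems such as (1) have been obtained from monotone semiflow theory and from upper and lower solutions; see Fang and Zhao [8].

### What is new

The main contribution is the proof of Theorem 1, all of which is in Section 2. Lemma 4 replaces the hard step of each probabilistic proof above by Cauchy's equation $m(x+y)=m(x)m(y)$. The proof uses no large deviation estimate, law of large numbers, change of measure, uniform integrability criterion or second moment. It never differentiates an eigenvalue or an eigenvector.

Sections 3 and 4 prove Theorems 2 and 3 and are not needed for Theorem 1. In Section 3 a single construction gives waves of all speeds $\lambda\ge\lambda^*$ under the finite-mean assumption alone. This includes the critical speed, which was left open in [1].

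The ingredients have classical precedents. The many-to-one formula and the additive martingale go back to Watanabe [9], and our upper bound is the standard one. Galton–Watson processes on first-passage lines are due to Neveu [10]; see also [11]. For single-type branching Brownian motion with $\lambda\ge\lambda^*$, the exponential form of the mean appears in [12]. Multiplicativity at first passage is familiar for Lévy processes without positive jumps [13, Chapter VII]. Frozen particles are related to positive superharmonic functions in the recurrence theory of branching Markov chains [14, 15]. Our construction of waves is a probabilistic version of Weinberger's vanishing-source argument [16]. Step 1 of Section 4 is as in [1, 3].

## 2. Proof of Theorem 1

Given $\lambda$, the *height* of a particle at time $t$ is its position minus $\lambda t$. Write $Y^\alpha_t$ and $J^\alpha_t$ for the height and type of a particle $\alpha$ alive at time $t$.

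### Two identities

Under $\mathbf P_i$, let $(Y_t,J_t)$ be the height and type of a single particle that starts from $(0,i)$ and moves and switches but does not branch. Let $A_t$ be the time it has spent active up to time $t$.

Let $\tau$ be a stopping time for this path, and let $F\ge0$ be a functional of the path up to $\tau$. In the branching system, stop each line of descent at its own time $\tau$. Then
$$\mathbb E_i\sum_{\text{stopped particles}}F=\mathbf E_i\big[e^{sA_\tau}F;\ \tau<\infty\big].\tag{2}$$
To see this, follow one line of descent by choosing a child uniformly at each branching. Its path has law $\mathbf P_i$. It passes through a given stopped particle with probability $1/\Pi$, where $\Pi$ is the product of the family sizes along the way. So the left side of (2) is the mean of $\Pi F\mathbf 1_{\{\tau<\infty\}}$ along the chosen line. Given the path of that line, $\Pi$ is a product of a Poisson$(\kappa A_\tau)$ number of independent factors of mean $1+s/\kappa$. Its conditional mean is thus $e^{sA_\tau}$, which proves (2).

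Next, for any $\theta\in\mathbb R$ and $v\in\mathbb R^2$, put $V_t=e^{sA_t+\theta Y_t}v_{J_t}$. By Itô's formula,
$$V_t-\int_0^te^{sA_r+\theta Y_r}\,(M_\theta v-\lambda\theta v)_{J_r}\,dr\quad\text{is a martingale.}\tag{3}$$
It is a true martingale because $\sup_{r\le t}|Y_r|$ has all exponential moments.

### The upper bound

Let $\theta>0$ and $\lambda=\Lambda(\theta)/\theta$, and take $v>0$ with $M_\theta v=\lambda\theta v$. By (2) and (3),
$$W_t:=\sum_\alpha v_{J^\alpha_t}\,e^{\theta Y^\alpha_t}\tag{4}$$
has mean $v_i$ under $\mathbb P_i$. By the branching property it is a nonnegative martingale, so its paths are almost surely bounded. Also $W_t\ge(\min_j v_j)\,e^{\theta(R_t-\lambda t)}$. Taking $\theta=\theta^*$ gives
$$\sup_{t\ge0}\,(R_t-\lambda^*t)<\infty\quad\text{almost surely.}\tag{5}$$

### The key lemma

From now on in this section, $0<\lambda<\lambda^*$. For $x>0$ let
$$\tau_x=\inf\{t:Y_t=x\},\qquad m_i(x)=\mathbf E_i\big[e^{sA_{\tau_x}};\ \tau_x<\infty\big]\in(0,\infty].$$
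By (2), $m_i(x)$ is the mean number of particles that are the first in their line of descent to reach height $x$. Write $m$ for $m_i$ when $i$ is the mobile type.

On $\{\tau_x<\infty\}$, *the particle is almost surely mobile at time $\tau_x$*. Indeed, $Y$ is continuous and decreases strictly while the particle stands still. So $\tau_x$ lies inside a mobile period or at the end of one. The second case has probability zero, since the height at the end of each mobile period has a density. The strong Markov property at $\tau_x$ now gives
$$m_i(x+y)=m_i(x)\,m(y),\qquad x,y>0.\tag{6}$$

**Lemma 4.** *If $0<\lambda<\lambda^*$, then $m(1)=\infty$.*

*Proof.* Suppose $m(1)<\infty$. Since $m(x)m(n-x)=m(1)^n$ for integers $n>x$, the function $m$ is finite everywhere. It is positive, measurable and multiplicative, so $m(x)=e^{-\theta x}$ for some $\theta\in\mathbb R$. By (6),
$$m_i(x)=v_ie^{-\theta x}$$
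with constants $v_i\in(0,\infty]$, where $v_i=1$ for the mobile type.

Define $V$ with this $\theta$ and $v$, and let $\tau=\tau_1$. The Markov property gives
$$\mathbf E_i\big[e^{sA_\tau}\mathbf 1_{\{\tau<\infty\}}\,\big|\,\mathcal F_t\big]=e^{-\theta}\,V_{t\wedge\tau},\tag{7}$$
because both sides equal $e^{sA_t}m_{J_t}(1-Y_t)$ on $\{t<\tau\}$ and $e^{sA_\tau}$ on $\{\tau\le t\}$. For a mobile start the left side is integrable. With positive probability such a particle is standing still at time $1$ and has $\tau>1$. So both entries of $v$ are finite.

By (7), $V_{t\wedge\tau}$ is then a martingale for either initial type $i$. The integral in (3), stopped at $\tau$, is therefore a continuous martingale of finite variation, so it vanishes. Since $\tau>0$, its right derivative at $t=0$ gives $(M_\theta v-\lambda\theta v)_i=0$.

Thus $v$ is a positive eigenvector of $M_\theta$, and $\Lambda(\theta)=\lambda\theta$. As $\Lambda>0$, this forces $\theta>0$ and $\lambda=\Lambda(\theta)/\theta\ge\lambda^*$, a contradiction. ∎

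### The lower bound

Start with a mobile particle. Freeze each particle when it reaches height $1$. Discard an unfrozen particle when it reaches height $-K$, or at time $K$. The number of frozen particles is finite. By (2), Lemma 4 and monotone convergence, its mean exceeds $1$ for large $K$. Fix such a $K$.

Every frozen particle is mobile and at height $1$. By the strong Markov property at the successive freezing times, their subtrees are shifted copies of the original process, independent of each other and of the part of the tree already used. Repeat the procedure in each subtree, measuring time and height from its root, and so on. The frozen particles form a Galton–Watson process with mean greater than $1$, which survives with positive probability.

On survival, for every $n$ some line of descent reaches height $n$, at a time $t_n$, without going below height $-K$. Heights are bounded on bounded time intervals, so $t_n\to\infty$. Hence, with positive probability,
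$$R_t\ge\lambda t-K\quad\text{for all }t\ge0.\tag{8}$$

Finally let $q_i=\mathbb P_i(\liminf_t R_t/t<\lambda)$. This event is unaffected by finite shifts in time and space. A dormant particle wakes up before it branches, so $q_{\mathsf d}=q_{\mathsf a}=:q$, and $q<1$ by (8). The first branching occurs at a finite time and produces at least two independent subtrees. If the event holds for the whole tree, it holds for both of them. Hence $q\le q^2$, and so $q=0$.

Letting $\lambda\uparrow\lambda^*$ along a sequence and using (5) proves Theorem 1. ∎

## 3. Proof of Theorem 2

For $\lambda\in\mathbb R$ and Borel $g:\mathbb R\to[0,1]^2$, define
$$(T_tg)_i(x)=\mathbb E_i\prod_\alpha g_{J^\alpha_t}(x-Y^\alpha_t).$$
We use the classical McKean representation [17, 18]: the solution of (1) with initial value $g$ satisfies
$$u(t,x+\lambda t)=T_tg(x).\tag{9}$$
For $\lambda=0$ this follows by conditioning on the first switch or branching, which yields the integral form of (1). That equation has a unique solution by Gronwall's lemma, because the nonlinearity is Lipschitz on $[0,1]$. General $\lambda$ is a change of variable.

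The operators $T_t$ form a semigroup, commute with translations, and are continuous under pointwise convergence. By (9), $f(x-\lambda t)$ solves (1) if and only if $T_tf=f$ for all $t$.

**Proof of (a).** By (9), $u_i(t,x+\lambda t)=\mathbb P_i(R_t\le x+\lambda t)$. Apply Theorem 1. ∎

**Proof of (b).** Let $f$ be a wave of speed $\lambda<\lambda^*$. Keeping only the factor of the rightmost particle, we get
$$f_i(x)=(T_tf)_i(x)\le\mathbb E_i\max_jf_j(x+\lambda t-R_t).$$
The right side tends to $0$ by Theorem 1. So $f\equiv0$, a contradiction. ∎

For (c) we first record a routine fact.

**Lemma 5.** *Let $\lambda>0$, and let $f:\mathbb R\to[0,1]^2$ be nondecreasing with $T_tf=f$ for all $t$. Then $f\equiv0$, or $f\equiv1$, or $f$ is a strictly increasing classical wave.*

*Proof.* The limits $f(\pm\infty)$ are constant fixed points of $T_t$, hence equilibria of (1). The only equilibria in $[0,1]^2$ are $(0,0)$ and $(1,1)$. So a nonconstant $f$ is a wave.

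By (1), $\frac12D_if_i''+\lambda f_i'$ equals a continuous function of $f$, in the sense of distributions. This function is bounded and $\lambda>0$, so $f$ is continuous. The equation then holds classically.

Suppose $f_i(x)=f_i(y)$ with $x<y$. The products defining $(T_1f)_i(x)$ and $(T_1f)_i(y)$ are ordered, so they agree almost surely. With positive probability the population at time $1$ is a single active particle with height in any prescribed open interval. Hence $f_{\mathsf a}(x-z)=f_{\mathsf a}(y-z)$ for all $z$. This makes $f_{\mathsf a}$ periodic, which is impossible for a wave. ∎

**Proof of (c).** Let $\lambda\ge\lambda^*$. Let each particle independently drop marks at rate $\varepsilon>0$, each mark recording the particle's current height. Let $S$ be the supremum of all recorded heights. Almost surely there is a mark, so $S>-\infty$, and $S<\infty$ by (5).

Put $F^\varepsilon_i(x)=\mathbb P_i(S\le x)$. Then $(T_tF^\varepsilon)_i(x)$ is the probability that all marks dropped after time $t$ have height at most $x$. By (2) the mean population at time $r$ is at most $e^{sr}$, so
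$$0\le (T_tF^\varepsilon)_i-F^\varepsilon_i\le\mathbb P_i(\text{a mark is dropped by time }t)\le\varepsilon te^{st}.\tag{10}$$

Let $x_\varepsilon$ be a median of $S$ under $\mathbb P_{\mathsf a}$. By Helly's theorem, $F^\varepsilon(x_\varepsilon+\cdot)$ converges at every point to a nondecreasing $f$ along some sequence $\varepsilon\to0$. By (10), $T_tf=f$ for all $t$. Since $f_{\mathsf a}(-1)\le\frac12\le f_{\mathsf a}(0)$, Lemma 5 shows that $f$ is the required wave. ∎

## 4. Proof of Theorem 3

**Step 1: convergence.** Let $W$ be the almost sure limit of the martingale (4), and set
$$f_i(x)=\mathbb E_i\exp(-e^{-\theta x}W).\tag{11}$$
Let $g=u(0,\cdot)$ satisfy $1-g\sim h$ at $+\infty$, so that also $-\log g\sim h$. Since $\lambda>\lambda^*$, (5) gives $\max_\alpha Y^\alpha_t\to-\infty$. Therefore, almost surely,
$$-\log\prod_\alpha g_{J^\alpha_t}(x-Y^\alpha_t)=(1+o(1))\,e^{-\theta x}W_t\longrightarrow e^{-\theta x}W.$$
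By bounded convergence $T_tg\to f$, which is the convergence claimed.

Letting $r\to\infty$ in $T_{t+r}g=T_tT_rg$ gives $T_tf=f$. The function $f$ is positive and nondecreasing. By Lemma 5, either $f\equiv1$ or $f$ is a strictly increasing classical wave.

To decide which, note that $w_t=1-T_tg$ solves
$$\partial_tw=\mathcal Lw-\psi(w_{\mathsf a})\,\mathbf 1_{\mathsf a},\qquad \mathcal L=\tfrac12D\partial_x^2+\lambda\partial_x+M_0.\tag{12}$$
Here $D=\operatorname{diag}(D_{\mathsf a},D_{\mathsf d})$, $\mathbf 1_{\mathsf a}=(1,0)^\top$, and
$$\psi(z)=\kappa z\sum_kp_k\sum_{j=1}^k\big(1-(1-z)^j\big).$$
On $[0,1]$ the function $\psi$ is increasing, and
$$0\le\psi(z)\le\kappa\sum_kkp_k\,z\min(1,kz).\tag{13}$$

**Step 2: if $\sum p_k\,k\log k<\infty$, then $1-f\sim h$.** The semigroup of $\mathcal L$ is
$$(P_t\phi)_i(x)=\mathbf E_i\big[e^{sA_t}\phi_{J_t}(x-Y_t)\big].$$
If $v'$ is a positive eigenvector of $M_\eta$, then by (3), $P_t$ multiplies $v'e^{-\eta x}$ by $e^{(\Lambda(\eta)-\lambda\eta)t}$. In particular $P_th=h$.

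Choose $\delta\in(0,1]$ with $\eta:=(1+\delta)\theta\le\theta^*$. The convex function $z\mapsto\Lambda(z)-\lambda z$ vanishes at $\theta$ and is negative at $\theta^*$. So $\gamma:=\lambda\eta-\Lambda(\eta)>0$. Since $h^{1+\delta}$ lies between two positive multiples of $v'e^{-\eta x}$, we have $P_th^{1+\delta}\le Ce^{-\gamma t}h^{1+\delta}$ for some constant $C$. Using $\min(1,z)\le z^\delta$, we obtain
$$P_t\big[h\min(1,kh)\big]\le h\,\min\big(1,\,C(kh)^\delta e^{-\gamma t}\big).\tag{14}$$

Take $w_0=\min(1,h)$, so that $w_t\to1-f$ by Step 1. As $0\le h-w_0\le h\min(1,h)$, (14) shows that $P_tw_0\to h$. Duhamel's formula for (12) reads
$$w_t=P_tw_0-\int_0^tP_r\big[\psi(w_{t-r,\mathsf a})\mathbf 1_{\mathsf a}\big]\,dr.$$
It shows first that $w_t\le h$. Insert this bound in (13), apply (14), and let $t\to\infty$:
$$0\le1-\frac{1-f}{h}\le\kappa\sum_kkp_k\int_0^\infty\min\big(1,C(kh)^\delta e^{-\gamma r}\big)\,dr\le\frac{2\kappa}{\gamma}\sum_kkp_k\log\big(1+C(kh)^\delta\big).$$
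The last inequality uses $\min(1,z)\le2z/(1+z)$. As $x\to\infty$ we have $h(x)\to0$, and the last sum tends to $0$ by dominated convergence. So $1-f\sim h$, and in particular $f\not\equiv1$.

**Step 3: if $f\not\equiv1$, then $\sum p_k\,k\log k<\infty$.** Now $f$ is a strictly increasing wave, and $w=1-f$ satisfies $\mathcal Lw=\psi(w_{\mathsf a})\mathbf 1_{\mathsf a}$. By (11), $e^{\theta x}w_i(x)$ is nondecreasing in $x$ and bounded by $\mathbb E_iW\le v_i$. In particular $w_{\mathsf a}(x)\ge\beta e^{-\theta x}$ for $x\ge0$, where $\beta=w_{\mathsf a}(0)>0$.

Let $\ell$ be a positive left eigenvector of $M_\theta$. Then the adjoint of $\mathcal L$ annihilates $\ell e^{\theta x}$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,N]$ and supported in $[-1,N+1]$, with $\chi'$ and $\chi''$ bounded uniformly in $N$. Testing the equation against $\chi\,\ell e^{\theta x}$ gives
$$\ell_{\mathsf a}\int\chi\,e^{\theta x}\psi(w_{\mathsf a})\,dx=\sum_i\ell_i\int e^{\theta x}w_i\,\Big(\tfrac12D_i\chi''+(\theta D_i-\lambda)\chi'\Big)\,dx.$$
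The right side is bounded uniformly in $N$. Hence $\int_0^\infty e^{\theta x}\psi(\beta e^{-\theta x})\,dx<\infty$, that is, $\psi(z)/z^2$ is integrable at $0$. But
$$\int_0^1\frac{\psi(z)}{z^2}\,dz=\kappa\sum_kp_k\sum_{j=1}^k\Big(1+\frac12+\dots+\frac1j\Big)\ge\kappa\sum_kp_k\log k!\,.$$
Therefore $\sum p_k\,k\log k<\infty$. ∎

When this sum diverges, no wave of speed $\lambda$ has tail $1-f\sim h$. Such a wave would be fixed by $T_t$, yet would converge to $1$ under $T_t$ by Theorem 3.

## References

1. J. Blath, M. Hammer, D. Jacobi, F. Nie, *How the interplay of dormancy and selection affects the wave of advance of an advantageous gene*, Stochastic Process. Appl. (2025); arXiv:2106.08655.
2. Y. Liang, Y.-X. Ren, Q. Shi, F. Yang, *From multitype branching Brownian motions to branching Markov additive processes*, arXiv:2512.21159.
3. A. Champneys, S. Harris, J. Toland, J. Warren, D. Williams, *Algebra, analysis and probability for a coupled system of reaction-diffusion equations*, Phil. Trans. R. Soc. Lond. A 350 (1995), 69–112.
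4. J. M. Hammersley, *Postulates for subadditive processes*, Ann. Probab. 2 (1974), 652–680.
5. J. F. C. Kingman, *The first birth problem for an age-dependent branching process*, Ann. Probab. 3 (1975), 790–801.
6. J. D. Biggins, *The first- and last-birth problems for a multitype age-dependent branching process*, Adv. Appl. Probab. 8 (1976), 446–459.
7. J. D. Biggins, *The growth and spread of the general branching random walk*, Ann. Appl. Probab. 5 (1995), 1008–1024.
8. J. Fang, X.-Q. Zhao, *Monotone wavefronts for partially degenerate reaction-diffusion systems*, J. Dynam. Differential Equations 21 (2009), 663–680.
9. S. Watanabe, *Limit theorem for a class of branching processes*, in Markov Processes and Potential Theory, Wiley, 1967, 205–232.
10. J. Neveu, *Multiplicative martingales for spatial branching processes*, in Seminar on Stochastic Processes 1987, Birkhäuser, 1988, 223–242.
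11. B. Chauvin, *Product martingales and stopping lines for branching Brownian motion*, Ann. Probab. 19 (1991), 1195–1205.
12. J. Berestycki, É. Brunet, S. C. Harris, P. Miłoś, *Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift*, arXiv:1506.01429.
13. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
14. M. V. Menshikov, S. E. Volkov, *Branching Markov chains: qualitative characteristics*, Markov Process. Related Fields 3 (1997), 225–241.
15. N. Gantert, S. Müller, *The critical branching Markov chain is transient*, arXiv:math/0510556.
16. H. F. Weinberger, *Long-time behavior of a class of biological models*, SIAM J. Math. Anal. 13 (1982), 353–396.
17. N. Ikeda, M. Nagasawa, S. Watanabe, *Branching Markov processes III*, J. Math. Kyoto Univ. 9 (1969), 95–160.
18. H. P. McKean, *Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov*, Comm. Pure Appl. Math. 28 (1975), 323–331.
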